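\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newcommand{\of}{\mathcal{O}}
\newcommand{\pn}{\mathbb{P}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\pic}{\mathrm{Pic}}
\title{About Clifford's inequality and the stability of the tangent bundle of $\pn^n$ restricted to a K3 or abelian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex projective K3 or abelian surface and let $L$ be a globally generated line bundle on $X$ with $L^2>0$, defining a morphism $\phi_L:X\longrightarrow\pn^n$. We give a short proof that $\phi_L^*T_{\pn^n}$ is $\mu$-stable with respect to $L$, which contains the two stability theorems of Camere. The proof consists of a count of sections and of Clifford's inequality for a line bundle on a curve; it uses no previous stability result.
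\end{abstract}

\section{Introduction}

A globally generated line bundle $L$ on a smooth complex projective variety $X$ determines a vector bundle $M_L$ of rank $n=h^0(L)-1$ through the exact sequence
\begin{equation}\label{syz}
0\longrightarrow M_L\longrightarrow H^0(X,L)\otimes\of_X\longrightarrow L\longrightarrow 0.
\end{equation}
Put $E_L=M_L^*$. If $\phi_L:X\longrightarrow\pn^n$ is the morphism given by $|L|$, the Euler sequence identifies $E_L\otimes L$ with $\phi_L^*T_{\pn^n}$, so one of these bundles is stable exactly when the other is.

On curves the basic stability results are due to Paranjape and Ramanan \cite{PR} and to Ein and Lazarsfeld \cite{EL}. Camere proved in \cite{Ca} that $E_L$ is $\mu$-stable on a K3 surface if $L$ is ample, and on an abelian surface if $L^2\geq 14$. For K3 surfaces she restricts $E_L$ to a curve in $|L|$, with separate arguments for hyperelliptic curves, trigonal curves and plane quintics. Ein, Lazarsfeld and Mustopa \cite{ELM} then found a much shorter argument, which lets the curve move and deduces the result from the semistability of $E_{K_C}$ on a curve $C$, the theorem of \cite{PR}; see also \cite{TZ}. There are further proofs by wall-crossing \cite{Fe} and by deformation to Picard number one \cite{JR}. For abelian surfaces, a theorem of Caucci and Lahoz \cite[Theorem 1.5]{CL} removes the bound on $L^2$, as noted in \cite{MR}; it rests on Green's vanishing theorem, on the structure of degenerate line bundles and on an inequality of Hodge type.

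The purpose of this note is to prove both of Camere's theorems by one elementary argument. From now on $X$ is a surface and $L^2>0$. The slope of a sheaf $F$ of positive rank is $\mu(F)=c_1(F).L/\rk F$, and a vector bundle $E$ is $\mu$-stable with respect to $L$ if $\mu(F)>\mu(E)$ for all quotients $F$ of $E$ with $0<\rk F<\rk E$. As $L$ is nef, dividing $F$ by its torsion cannot increase its slope, so only torsion-free quotients need to be considered.

We bound $h^0(\det F)$ from below in Section \ref{quot} and from above in Section \ref{curves}. Comparing the two bounds in Section \ref{k3} gives

\begin{teo}\label{tk3}
Let $X$ be a complex projective K3 surface and let $L$ be a globally generated line bundle on $X$ with $L^2>0$, for instance an ample one. Then $E_L$ is $\mu$-stable with respect to $L$.
\end{teo}

In Section \ref{ab} we apply the same upper bound on an \'etale triple cover and obtain

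\begin{teo}\label{tab}
Let $X$ be a complex abelian surface and let $L$ be a globally generated line bundle on $X$ with $L^2>0$. Then $E_L$ is $\mu$-stable with respect to $L$.
\end{teo}

The two bounds are classical. The lower one is a special case of Green's vanishing theorem \cite[Theorem 3.a.1]{Gr}, and the proof we include uses his idea of evaluating at general points. Coand\u{a} \cite{Co} brought that theorem to bear on stability, and was followed in \cite{ELM,CL,MR}. On a curve, playing such a bound against Clifford's inequality is the method of Paranjape and Ramanan; in higher dimension Rekuski \cite{Re} uses upper bounds coming from hyperplane sections to treat sufficiently positive line bundles. Our contribution is to observe that this method works directly on a K3 surface, with no reduction to stability on a curve and no distinction between types of curves or divisors, and that a triple cover extends it to abelian surfaces.

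\section{Quotients of $E_L$}\label{quot}

We shall use twice the following fact.
\begin{itemize}
\item[$(*)$] \emph{If $W$ is a space of sections of a line bundle on $X$ and $\dim W\leq r$, then no non-zero element of $W$ vanishes at $r$ general points of $X$.}
\end{itemize}
Indeed, the condition is open on the irreducible variety $X^r$. It is non-empty because the points can be chosen one after the other, each lowering the dimension of the space of sections which remain, until that space is zero.

\begin{lem}\label{low}
Let $F$ be a torsion-free quotient of $E_L$ of rank $r\geq 1$. Then the line bundle $\det F=(\bigwedge^rF)^{**}$ satisfies $h^0(\det F)\geq r+1$.
\end{lem}
\textbf{Proof.} Put $V=H^0(X,L)$ and let $U\subset X$ be the dense open set where $F$ is locally free. By (\ref{syz}) we have surjections $V^*\otimes\of_X\to E_L\to F$. For $x\in U$ they identify the fibre $F(x)$ with the dual of an $r$-dimensional subspace $W_x\subset M_L(x)\subset V$; the elements of $W_x$ are sections of $L$ vanishing at $x$. Each linear form on $V$ gives a section of $F$, whose value at $x$ is the restriction of the form to $W_x$.

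For $p\in U$, evaluation at $p$ is a linear form on $V$, once a basis of $L(p)$ is chosen. It is zero on $W_p$, so the corresponding section $e_p$ of $F$ vanishes at $p$. Now fix $x\in U$ and take general points $p_1,\dots,p_r\in U$. The section
\[
s=e_{p_1}\wedge\dots\wedge e_{p_r}\in H^0(X,\det F)
\]
vanishes at $p_1,\dots,p_r$. By $(*)$ applied to $W_x$, the evaluations at these points form a basis of $W_x^*=F(x)$, so $s(x)\neq0$. Thus $\det F$ has a non-zero section vanishing at $r$ general points, and $(*)$ gives $h^0(\det F)>r$.\qed

\section{Some results on line bundles restricted to curves}\label{curves}

All that we need about curves is Clifford's inequality.

\begin{teo}[Clifford]\label{cliff}
Let $A$ be a line bundle on a smooth irreducible projective curve of genus $g$, with $h^0(A)>0$ and $\deg A\leq 2g-2$. Then $\deg A\geq 2h^0(A)-2$.
\end{teo}

For $h^1(A)>0$ this is \cite[Theorem IV.5.4]{Ha}. For $h^1(A)=0$, Riemann--Roch gives $h^0(A)=\deg A+1-g\leq\frac12\deg A$.

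\begin{lem}\label{up}
Let $X$ be a smooth projective surface with trivial canonical bundle and let $L$ be a globally generated line bundle on $X$ with $L^2>0$. If $D$ is a line bundle with $h^0(D)>0$ and $D.L<L^2$, then
\[
D.L\geq 2h^0(D)-2.
\]
\end{lem}
\textbf{Proof.} The image of $\phi_L$ is a surface, so by Bertini's theorem there is a smooth irreducible curve $C\in|L|$. By adjunction its genus satisfies $2g-2=L^2$. Since $L$ is nef and $(D\otimes L^*).L<0$, we have $H^0(X,D\otimes L^*)=0$; hence $H^0(X,D)$ injects into $H^0(C,D_{|C})$. As $\deg D_{|C}=D.L<2g-2$, Theorem \ref{cliff} applies to $D_{|C}$ and gives the inequality.\qed

\section{About K3 surfaces}\label{k3}

\textbf{Proof of Theorem \ref{tk3}.} Since $h^2(L)=h^0(L^*)=0$, Riemann--Roch gives $n+1=h^0(L)\geq\frac12L^2+2$, so that
\[
\mu(E_L)=\frac{L^2}{n}<2.
\]
Let $F$ be a torsion-free quotient of $E_L$ of rank $0<r<n$ and put $D=\det F$. If $D.L\geq L^2$, then $\mu(F)\geq L^2/r>\mu(E_L)$. Otherwise Lemmas \ref{low} and \ref{up} give
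\[
D.L\geq 2h^0(D)-2\geq 2r,
\]
and therefore $\mu(F)\geq 2>\mu(E_L)$.\qed

\medskip
\noindent\textbf{Remark.} It matters that the sections of $\det F$ are counted before restricting to $C\in|L|$. One has $(E_L)_{|C}\cong E_{K_C}\oplus\of_C$, and in \cite{Ca} the count is made for the quotient of $E_{K_C}$ induced by $F_{|C}$, whose rank may be only $r-1$. This loses $2$ in the bound for $D.L$, and the loss has to be recovered from the Clifford index of $C$. That is why curves of Clifford index $0$ and $1$ need a special treatment there and none here. In particular, plane quintics are no exception to stability when $L$ is not ample, a case which \cite{Ca} leaves open.

\section{About abelian surfaces}\label{ab}

On an abelian surface the slope of $E_L$ is slightly larger than $2$, so we need to get rid of the constant in Lemma \ref{up}. This can be done by applying that lemma on a cover which multiplies both $D.L$ and $h^0(D)$ by three.

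\begin{pro}\label{cover}
Let $X$ be a complex abelian surface and let $L$ be a globally generated line bundle on $X$ with $L^2>0$. If $D$ is a line bundle with $h^0(D)\geq2$ and $D.L<L^2$, then $D.L\geq 2h^0(D)$.
\end{pro}
\textbf{Proof.} Write $t_a$ for the translation by $a\in X$. The map $a\mapsto t_a^*D\otimes D^*$ is a homomorphism of abelian varieties $X\to\pic^0(X)$, and it is zero only if $D\in\pic^0(X)$ (see \cite[\S\S 6, 8]{Mu}). The latter is excluded by $h^0(D)\geq2$. The image is thus an abelian variety of positive dimension, and contains an element $\alpha$ of order $3$. It also contains $\alpha^{\otimes2}$, so $D\otimes\alpha$ and $D\otimes\alpha^{\otimes 2}$ are both translates of $D$.

Let $\pi:Y\longrightarrow X$ be the \'etale cyclic triple cover defined by $\alpha$, for which $\pi_*\of_Y=\of_X\oplus\alpha\oplus\alpha^{\otimes2}$. The surface $Y$ is connected because $\alpha$ and $\alpha^{\otimes2}$ have no non-zero sections, and $K_Y=\pi^*K_X$ is trivial. By the projection formula
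\[
h^0(\pi^*D)=h^0(D)+h^0(D\otimes\alpha)+h^0(D\otimes\alpha^{\otimes2})=3h^0(D).
\]
Moreover $\pi^*L$ is globally generated and $\pi^*D.\pi^*L=3D.L<3L^2=(\pi^*L)^2$. Lemma \ref{up} on $Y$ now gives $3D.L\geq 6h^0(D)-2$, that is, $D.L\geq 2h^0(D)-\frac23$. We conclude because $D.L$ is an integer.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{tab}.} Again $h^2(L)=0$, and Riemann--Roch now gives $n+1\geq\frac12L^2$, so that
\[
\mu(E_L)=\frac{L^2}{n}\leq 2+\frac2n.
\]
Let $F$ be a torsion-free quotient of $E_L$ of rank $0<r<n$ and put $D=\det F$. If $D.L\geq L^2$, then $\mu(F)\geq L^2/r>\mu(E_L)$. Otherwise Lemma \ref{low} and Proposition \ref{cover} give $D.L\geq 2h^0(D)\geq 2r+2$, and therefore $\mu(F)\geq 2+\frac2r>2+\frac2n\geq\mu(E_L)$.\qed

\medskip
\noindent\textbf{Remark.} Proposition \ref{cover} takes the place of the study of hyperelliptic and trigonal curves on $X$, which is the source of the hypothesis $L^2\geq14$ in \cite{Ca}. Related improvements of Clifford's inequality, for linear series on a curve which move along an abelian subvariety of the Jacobian, are due to Abramovich and Harris \cite{AH} and to Debarre and Fahlaoui \cite{DF}.

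\begin{thebibliography}{99}
\bibitem{AH} D. Abramovich, J. Harris, \emph{Abelian varieties and curves in $W_d(C)$}, Compositio Math. 78 (1991), 227--238.
\bibitem{Ca} C. Camere, \emph{About the stability of the tangent bundle of $\pn^n$ restricted to a surface}, Math. Z. 271 (2012), 499--507.
\bibitem{CL} F. Caucci, M. Lahoz, \emph{Stability of syzygy bundles on abelian varieties}, arXiv:2007.08846.
\bibitem{Co} I. Coand\u{a}, \emph{On the stability of syzygy bundles}, Internat. J. Math. 22 (2011), 515--534.
\bibitem{DF} O. Debarre, R. Fahlaoui, \emph{Abelian varieties in $W^r_d(C)$ and points of bounded degree on algebraic curves}, Compositio Math. 88 (1993), 235--249.
\bibitem{EL} L. Ein, R. Lazarsfeld, \emph{Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, in Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, Cambridge Univ. Press, 1992, 149--156.
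\bibitem{ELM} L. Ein, R. Lazarsfeld, Y. Mustopa, \emph{Stability of syzygy bundles on an algebraic surface}, Math. Res. Lett. 20 (2013), 73--80.
\bibitem{Fe} S. Feyzbakhsh, \emph{An effective restriction theorem via wall-crossing and Mercat's conjecture}, arXiv:1608.07825 (2016).
\bibitem{Gr} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.
\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.
\bibitem{JR} C. Jiang, P. Ren, \emph{Stability of syzygy bundles on varieties of Picard number one}, arXiv:2412.00476.
\bibitem{MR} J. Mukherjee, D. Raychaudhury, \emph{A note on stability of syzygy bundles on Enriques and bielliptic surfaces}, arXiv:2111.08231.
\bibitem{Mu} D. Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.
\bibitem{PR} K. Paranjape, S. Ramanan, \emph{On the canonical ring of a curve}, in Algebraic geometry and commutative algebra, Vol. II, Kinokuniya, 1988, 503--516.
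\bibitem{Re} N. Rekuski, \emph{Stability of kernel sheaves associated to rank one torsion-free sheaves}, arXiv:2303.13459.
\bibitem{TZ} H. Torres-L\'opez, A. G. Zamora, \emph{Some remarks on $H$-stability of syzygy bundle on algebraic surface}, arXiv:2008.11255.
\end{thebibliography}

\end{document}
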